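\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\J}{\mathbb J}
\newcommand{\MM}{\mathfrak M_+}
\newcommand{\U}{\mathcal U}
\newcommand{\TP}{\mathrm{TP}}
\newcommand{\dd}{\,\mathrm d}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title[Arbitrarily iterated operators]{Weighted inequalities for arbitrarily iterated Hardy, Copson and totally positive operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{26D10, 47G10, 47B38, 44A10}
\keywords{Iterated operators; Copson operator; total positivity; discretization; Laplace transform.}

\begin{abstract}
We characterize weighted inequalities for a composition of any number of Hardy and Copson operators, taken in any order, each with its own exponent and its own $\sigma$-finite measure. No nondegeneracy condition is imposed. The best constant is estimated from both sides by an explicit recursion involving only integrals and suprema of the data. The result extends to all kernels that are totally positive of order two up to a constant. These include Oinarov, Hardy--Steklov, Stieltjes and Laplace kernels. In particular, we obtain a two-weight criterion for the Laplace transform with arbitrary weights.
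\end{abstract}

\maketitle

\section{Introduction and the main results}

Every operator added to a weighted inequality brings a new weight and a new exponent, and the difficulty grows quickly with their number. The model problem with two operators is
\begin{equation}\label{E:KP}
\left(\int_0^\infty\!\left(\int_t^\infty\!\left(\int_s^\infty h\right)^{m}u(s)\dd s\right)^{\frac qm}w(t)\dd t\right)^{\frac1q}
\le C\left(\int_0^\infty h^pv\right)^{\frac1p},\quad h\ge0.
\end{equation}
K\v repela and Pick \cite{KP} characterized it for $p\ge1$ and $m,q\in(0,\infty)$, under an admissibility assumption on $(u,w)$. In this paper we solve the corresponding problem for any number of operators, and for a much wider class of kernels.

Longer compositions arise naturally. Higher-order Sobolev embeddings can be reduced to inequalities for several Copson operators applied in succession \cite{CPS}. A restriction to monotone functions, or a target norm of Lorentz, Ces\`aro or local Morrey type, typically adds further operators.

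The case of two operators is well understood. Gogatishvili and \"Unver \cite{GU1} treated the mirror image of \eqref{E:KP} without the admissibility assumption. Gogatishvili, Mihula, Pick, Tur\v cinov\'a and \"Unver \cite{GMPTU} did the same for one Hardy and one Copson operator. These works rest on discretization and antidiscretization in the spirit of \cite{GP}. Reduction methods \cite{GM,PS,SS} give criteria of a less direct form, often containing auxiliary functions, and they also reach certain compositions with Oinarov kernels and cones of monotone functions. We know of no earlier explicit criterion for compositions of arbitrary length.

Even for a single operator, different kernels have required different theories. See \cite{BK,Oi,Kr} for Oinarov kernels and \cite{HS,SU} for Hardy--Steklov operators. For the Laplace transform, Bloom \cite{Bl} found a criterion when one weight is doubling, and further classes of weights appear in \cite{Ra}. We are not aware of an earlier criterion for general weights.

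Our starting point is that all these kernels are totally positive of order two, up to a constant and a reflection. This property survives composition, whatever the exponents are. It lets us discretize each operator along quantiles of the function on which it acts, instead of along level sets of a weight. Some ingredients have well-known ancestors. Lemma~\ref{L:basic}(i) is a version of the basic composition formula of total positivity \cite{Ka}. Cutting at quantiles is akin to the fairway function of \cite{SU}. The expression \eqref{E:bracket} is modelled on conditions in \cite{Kr} and on the condition $A_3$ of \cite{KP}.

Let us fix the notation. We work on $\R$; any open interval is reduced to $\R$ by an increasing change of variable. Let $\MM$ be the set of Borel functions $\R\to[0,\infty]$. We put $0\cdot\infty=0$, $1/0=\infty$, $1/\infty=0$ and $\sup\varnothing=0$. The data are an integer $n\ge1$, exponents
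\[
p\in(0,\infty),\qquad q_1\in(0,p],\qquad q_2,\dots,q_{n+1}\in(0,\infty],
\]
$\sigma$-finite Borel measures $\mu_1,\dots,\mu_{n+1}$, functions $v,\omega\in\MM$, and Borel kernels $k_1,\dots,k_n\colon\R^2\to[0,\infty)$. We write $\|\cdot\|_j=\|\cdot\|_{L^{q_j}(\mu_j)}$ and
\[
T_jf(t)=\|k_j(t,\cdot)f\|_j,\qquad \U=\Big\{h\in\MM:\int h^pv\dd\mu_1\le1\Big\}.
\]
The quantity to be estimated is
\begin{equation}\label{E:C}
C=\sup_{h\in\U}\|\omega\,T_n\cdots T_1h\|_{n+1}.
\end{equation}
The assumption $q_1\le p$ corresponds to $p\ge1$ in \eqref{E:KP}. For sequences it is no restriction in Theorem~\ref{T:TP} below, since one may begin the composition with the identity operator and the exponent $p$. Constants in $\lesssim$ and $\approx$ depend only on $n$, the exponents, and the numbers $D$ and $\kappa$ introduced below.

Set
\[
\frac1{r_j}=\max\Big\{\frac1{q_j}-\frac1p,\,0\Big\},\qquad \J=\{1\}\cup\{j\le n: q_j<p\}.
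\]
For a family $\Phi=\{\phi_y\}\subset\MM$, define
\begin{equation}\label{E:bracket}
[\Phi]_j=
\begin{cases}
\sup_y\|\phi_y\|_j&\text{if }q_j\ge p,\\[4pt]
\displaystyle\left(\int\sup_y\|\phi_y\|_j^{r_j-q_j}\phi_y(t)^{q_j}\dd\mu_j(t)\right)^{\frac1{r_j}}&\text{if }q_j<p.
\end{cases}
\end{equation}
To avoid questions of measurability, the integral of a supremum means the supremum of the integrals of maxima over finite sets of $y$. This is the usual integral whenever the pointwise supremum is realized by a countable subfamily. That happens if, apart from a common factor, the $\phi_y$ are all nonincreasing, all nondecreasing, or all lower semicontinuous, as in Theorem~\ref{T:HC} and Corollary~\ref{C:Lap}.

The iterated kernels are
\[
K_{i,i}=k_i,\qquad K_{i,j}(t,y)=\|k_j(t,\cdot)K_{i,j-1}(\cdot,y)\|_j\quad(i<j\le n).
\]
Our criteria are given by functionals $A_1,\dots,A_{n+1}$ on $\MM$:
\begin{equation}\label{E:A}
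\begin{aligned}
A_1(\omega)&=\|\omega v^{-1/p}\|_{L^{r_1}(\mu_1)},\\
A_j(\omega)&=\sum_{i\in\J,\ i<j}\big[\{M_i(y)\,\omega\,K_{i,j-1}(\cdot,y)\}_{y\in\R}\big]_j\qquad(j\ge2).
\end{aligned}
\end{equation}
The function $M_i$ is computed from $A_i$ as stated in the theorems. Thus one obtains $A_1,M_1,A_2,M_2,\dots$ in this order.

\begin{theorem}\label{T:HC}
For each $j\le n$, let either $H_j(t)=(-\infty,t]$ for all $t$, or $H_j(t)=[t,\infty)$ for all $t$, and let $k_j(t,y)=\chi_{H_j(t)}(y)$. Put
\begin{equation}\label{E:MHC}
M_j(y)=A_j(\chi_{H_j(y)}),\qquad j\in\J.
\end{equation}
Then $C\approx A_{n+1}(\omega)$.
\end{theorem}

Let us spell this out for \eqref{E:KP}, where $n=2$. Put
\begin{gather*}
V(y)=\|v^{-1/p}\|_{L^{p'}(y,\infty)},\qquad U(t,y)=\Big(\int_t^yu\Big)^{\frac1m},\\
W(y)=\Big(\int_0^yw\Big)^{\frac1q},\qquad \varphi(y)=\Big(\int_0^yU(t,y)^qw(t)\dd t\Big)^{\frac1q}.
\end{gather*}
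Let $N=0$ if $m\ge p$. If $m<p$, let $\theta=\frac{pm}{p-m}$ and
\[
N(y)=\Big(\int_y^\infty\sup_{z\ge s}U(y,z)^{\theta-m}V(z)^{\theta}\,u(s)\dd s\Big)^{\frac1\theta}.
\]
Then $C\approx\sup_y(\varphi V+WN)(y)$ for $p\le q$. For $q<p$ and $r=\frac{pq}{p-q}$,
\[
C^r\approx\int_0^\infty\sup_{y\ge t}\Big(U(t,y)^q\varphi(y)^{r-q}V(y)^r+W(y)^{r-q}N(y)^r\Big)w(t)\dd t.
\]
These two formulas cover all cases of \cite[Theorems 1.1 and 1.3]{KP}, with no admissibility assumption.

We turn to general kernels. Let $D\ge1$ and $S\subset\R$. A family $\{\phi_y\}_{y\in S}\subset\MM$ is \emph{of class} $\TP(D)$ if
\begin{equation}\label{E:TP}
\phi_{y'}(t)\,\phi_y(t')\le D\,\phi_y(t)\,\phi_{y'}(t')\qquad\text{whenever }t\le t',\ y\le y'.
\end{equation}
A kernel $k$ is of class $\TP(D)$ if $\{k(\cdot,y)\}_{y\in\R}$ is. For $D=1$ this is total positivity of order two. The condition is symmetric in the two variables, and it is unaffected by factors depending on one variable only. It is preserved, with a new $D$, by products and positive powers.

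The class $\TP(1)$ contains the Hardy--Steklov kernels $\chi_{[a(t),b(t)]}(y)$ with nondecreasing $a,b\colon\R\to[-\infty,\infty]$, hence the Hardy, Copson and identity kernels. It contains $g(t-y)$ for log-concave $g$, hence the Riemann--Liouville kernels of order at least one. On $(0,\infty)$ it contains $(t+y)^{-\lambda}$ for $\lambda>0$, and $\min\{1,t/y\}$. The Laplace kernel $e^{-ty}$ belongs to it after one variable is reflected.

Oinarov kernels are included as well. Such a kernel vanishes for $y>t$ and satisfies $\Theta^{-1}k(t,y)\le k(t,z)+k(z,y)\le\Theta k(t,y)$ for $y\le z\le t$. In the only nontrivial case $y\le y'\le t\le t'$, we get
\[
k(t,y')k(t',y)\le\Theta k(t,y')\big(k(t',t)+k(t,y)\big)\le2\Theta^3k(t,y)k(t',y').
\]

\begin{theorem}\label{T:TP}
Suppose that, for each $j\le n$, either $k_j(t,y)$ or $k_j(-t,y)$ is of class $\TP(D)$. For $j\in\J$ put
\begin{equation}\label{E:MTP}
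M_j(y)=\sup_{x:\,k_j(x,y)>0}
\frac{\min\big\{A_j(k_j(x,\cdot)\chi_{(-\infty,y]}),\,A_j(k_j(x,\cdot)\chi_{[y,\infty)})\big\}}{k_j(x,y)}.
\end{equation}
Then $C\approx A_{n+1}(\omega)$. For any $j$ such that $k_j$ is a Hardy or Copson kernel, \eqref{E:MHC} may be used instead of \eqref{E:MTP}.
\end{theorem}

We record one special case with $n=1$.

\begin{corollary}\label{C:Lap}
Let $1\le p<\infty$, $0<q<\infty$, and let $v,w$ be non-negative measurable functions on $(0,\infty)$. Put $\varphi(y)=(\int_0^\infty e^{-qty}w(t)\dd t)^{1/q}$ and
\[
M(y)=\sup_{x>0}e^{xy}\min\big\{\|e^{-x\,\cdot}v^{-1/p}\|_{L^{p'}(0,y)},\ \|e^{-x\,\cdot}v^{-1/p}\|_{L^{p'}(y,\infty)}\big\}.
\]
The norm of the Laplace transform from $L^p(v)$ to $L^q(w)$ is equivalent to $\sup_{y>0}M(y)\varphi(y)$ if $p\le q$, and to
\[
\Big(\int_0^\infty\sup_{y>0}e^{-qty}\varphi(y)^{r-q}M(y)^r\,w(t)\dd t\Big)^{\frac1r},\qquad r=\frac{pq}{p-q},
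\]
if $q<p$.
\end{corollary}

The same recursion handles inequalities restricted to cones. Let $\mathcal K$ consist of the functions $\sup_{l\in\mathbb N}\lambda_lk_1(\cdot,y_l)$ with $\lambda_l\in[0,\infty)$ and $y_l\in\R$. The Copson and Hardy kernels give the nonincreasing and the nondecreasing functions, respectively. The kernel $\min\{1,t/y\}$ gives the quasiconcave functions on $(0,\infty)$.

\begin{theorem}\label{T:cone}
Let the kernels be as in Theorem~\ref{T:TP}, and let $\sigma$ be a $\sigma$-finite Borel measure. Start the recursion from $M_1(y)=1/\|k_1(\cdot,y)\|_{L^p(\sigma)}$, and define $A_j$ and $M_j$ for $j\ge2$ as before. Then
\[
\sup\big\{\|\omega\,T_n\cdots T_2f\|_{n+1}: f\in\mathcal K,\ \|f\|_{L^p(\sigma)}\le1\big\}\approx A_{n+1}(\omega).
\]
\end{theorem}

The proof also yields a discrete criterion, valid for general target norms. Call $\rho\colon\MM\to[0,\infty]$ a \emph{gauge} if it is positively homogeneous and monotone, satisfies $\rho(f+g)\le\kappa(\rho(f)+\rho(g))$ for some constant $\kappa$, and has the Fatou property: $f_l\uparrow f$ implies $\rho(f_l)\uparrow\rho(f)$. For a family $\Phi=\{\phi_y\}$ put
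\[
\rho^*(\Phi)=\sup\Big\{\rho\big(\max_yc_y\phi_y\big): c\ge0\text{ finitely supported},\ \sum_yc_y^p\le1\Big\}.
\]

\begin{corollary}\label{C:disc}
Under the assumptions of Theorem~\ref{T:TP}, every gauge $\rho$ satisfies
\[
\sup_{h\in\U}\rho(T_n\cdots T_1h)\approx\sum_{i\in\J}\rho^*\big(\{M_i(y)K_{i,n}(\cdot,y)\}_{y\in\R}\big).
\]
\end{corollary}

We do not claim sharp constants in these equivalences. Nor do we treat inequalities with a second, unrelated iterated norm on the right-hand side, such as those in \cite{GU2}.

\section{Proofs}

We start with six lemmas about a single operator. In them, $\mu$ is a $\sigma$-finite Borel measure, $q\in(0,\infty]$, $\|\cdot\|=\|\cdot\|_{L^q(\mu)}$, and $k\colon\R^2\to[0,\infty)$ is a Borel kernel of class $\TP(D)$. Constants may depend on $q$. For $f\in\MM$ we write $Tf(t)=\|k(t,\cdot)f\|$ and
\[
Bf(z)=\sup_{x:\,k(x,z)>0}\frac{\min\big\{\|k(x,\cdot)f\chi_{(-\infty,z]}\|,\,\|k(x,\cdot)f\chi_{[z,\infty)}\|\big\}}{k(x,z)}.
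\]
For fixed $z$, the functional $f\mapsto Bf(z)$ is monotone, positively homogeneous and has the Fatou property. Pointwise inequalities are meant to hold everywhere.

\begin{lemma}\label{L:basic}
\textup{(i)} If $\{\phi_y\}$ is of class $\TP(D)$, then $\{T\phi_y\}$ is of class $\TP(2^{1/q}D)$.

\textup{(ii)} $Bf(z)\,k(t,z)\le D\,Tf(t)$ for all $f\in\MM$ and $t,z\in\R$.
\end{lemma}

\begin{proof}
(i) Let $t\le t'$ and $y\le y'$. Put $a=k(t,\cdot)\phi_y$ and $b=k(t',\cdot)\phi_{y'}$. The product $T\phi_{y'}(t)\,T\phi_y(t')$ is the $L^q(\mu\times\mu)$ norm of
\[
(s,s')\mapsto k(t,s)\phi_{y'}(s)\,k(t',s')\phi_y(s').
\]
For $s\le s'$ this function is at most $Da(s)b(s')$, by \eqref{E:TP} for $\phi$. For $s>s'$ it is at most $Da(s')b(s)$, by \eqref{E:TP} for $k$. Hence its norm is at most $2^{1/q}D\|a\|\|b\|$.

(ii) Fix $x$. The inequality $k(x,s)k(t,z)\le Dk(x,z)k(t,s)$ holds for all $s\ge z$ if $t\ge x$, and for all $s\le z$ if $t\le x$. Multiply it by $f(s)$ and take the norm over the corresponding half-line.
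\end{proof}

\begin{lemma}[quantile intervals]\label{L:quant}
Let $\{P_x\}_{x\in S}$ be of class $\TP(D)$, and let each $\pi_x=P_x\mu$ be a probability measure. There are intervals $J_x=[a_x,b_x]\subset I_x$ with the following properties.

\textup{(i)} $P_x(a_x)>0$, $P_x(b_x)>0$ and $\pi_x(J_x)\ge\frac13$. If $z\in J_x$, then both $(-\infty,z]$ and $[z,\infty)$ have $\pi_x$-measure at least $\frac14$, and their intersections with $I_x$ have $\pi_x$-measure at least $\frac18$.

\textup{(ii)} If $x_1\le x\le x_2$ and $I_{x_1}\cap I_{x_2}\ne\varnothing$, then $P_x\le8D\max\{P_{x_1},P_{x_2}\}$.

\textup{(iii)} If the intervals $J_x$, $x\in S_0$, are pairwise disjoint, then $S_0$ is countable and $\sum_{x\in S_0}\chi_{I_x}\le48D$.
\end{lemma}

\begin{proof}
Fix $x$, and put $L(z)=\pi_x((-\infty,z])$ and $R(z)=\pi_x([z,\infty))$. Each of the sets $\{L<\alpha\}$ and $\{R<\alpha\}$ has $\pi_x$-measure at most $\alpha$. Since $\frac14+\frac23<1$, we can choose $a_x,b_x\in\{P_x>0\}$ with
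\[
L(a_x)\ge\tfrac14,\quad R(a_x)\ge\tfrac23,\qquad L(b_x)\ge\tfrac23,\quad R(b_x)\ge\tfrac14.
\]
Then $\pi_x([a_x,b_x])\ge\frac13$. Put $I_x=\{L\ge\frac18\}\cap\{R\ge\frac18\}$. For $z\in J_x$ we have $L(z),R(z)\ge\frac14$, and
\[
(-\infty,z]\setminus I_x\subset\{L<\tfrac18\},\qquad [z,\infty)\setminus I_x\subset\{R<\tfrac18\}.
\]
This gives (i).

To prove (ii), take $z\in I_{x_1}\cap I_{x_2}$. If $t\ge z$, integrate the inequality $P_{x_2}(s)P_x(t)\le DP_x(s)P_{x_2}(t)$ over $s\le z$ to get $P_x(t)\le8DP_{x_2}(t)$. If $t\le z$, integrate $P_x(t)P_{x_1}(s)\le DP_{x_1}(t)P_x(s)$ over $s\ge z$ to get $P_x(t)\le8DP_{x_1}(t)$.

In (iii), $S_0$ is countable because every $J_x$ has positive $\mu$-measure. Let $F\subset S_0$ be a finite set such that the $I_x$, $x\in F$, have a common point. By (ii),
\[
\tfrac13\#F\le\sum_{x\in F}\int_{J_x}P_x\dd\mu\le8D\int(P_{\min F}+P_{\max F})\dd\mu=16D.\qedhere
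\]
\end{proof}

\begin{lemma}[selection]\label{L:select}
Let $q<\infty$, and let $\{\phi_y\}_{y\in F}$ be a finite family of class $\TP(D)$ with $0<\|\phi_y\|<\infty$. Put $P_y=(\phi_y/\|\phi_y\|)^q$. There are a set $F_0\subset F$ and, for $y\in F_0$, pairwise disjoint intervals $J_y$ and points $y^-,y^+\in F$, such that $\int_{J_y}P_y\dd\mu\ge\frac13$ and the following holds. For every $x\in F$ there is $y\in F_0$ with
\[
\|\phi_x\|\le\|\phi_y\|,\qquad P_x\le8D^q\max\{P_{y^-},P_y,P_{y^+}\}.
\]
\end{lemma}

\begin{proof}
Apply Lemma~\ref{L:quant} to $\{P_y\}$, which is of class $\TP(D^q)$. Run through $F$ in order of decreasing $\|\phi_y\|$, and put $y$ into $F_0$ if $J_y$ misses all intervals selected before. Every $x\in F$ then has some $y\in F_0$ with $\|\phi_x\|\le\|\phi_y\|$ and $J_x\cap J_y\ne\varnothing$. Let $y^-$ and $y^+$ be the least and the greatest $z\in F$ with $J_z\cap J_y\neq\varnothing$. Then $x\in[y^-,y]$ or $x\in[y,y^+]$, and Lemma~\ref{L:quant}(ii) applies.
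\end{proof}

\begin{lemma}[antidiscretization]\label{L:anti}
Let $\Phi$ be of class $\TP(D)$, let $\rho=\|\cdot\|$, and let $[\Phi]$ be defined by \eqref{E:bracket} with $q$, $\mu$ in place of $q_j$, $\mu_j$. Then $\rho^*(\Phi)\approx[\Phi]$.
\end{lemma}

\begin{proof}
If $q\ge p$, then $\|\max_yc_y\phi_y\|\le\|c\|_{\ell^q}\sup_y\|\phi_y\|$ and $\|c\|_{\ell^q}\le\|c\|_{\ell^p}$. Hence the two sides are equal.

Let $q<p$ and $\frac1r=\frac1q-\frac1p$. Both sides are suprema over finite subfamilies. Both are infinite if some $\|\phi_y\|$ is, and members of norm zero affect neither. So we may assume that $\Phi$ is as in Lemma~\ref{L:select}.

Given $c$ with $\sum c_y^p\le1$, split $\R$ into disjoint Borel sets $E_y$ on which $c_y\phi_y$ realizes the maximum. By H\"older's inequality,
\begin{align*}
\big\|\max_yc_y\phi_y\big\|^r
&=\Big(\sum_yc_y^q\|\phi_y\chi_{E_y}\|^q\Big)^{\frac rq}
\le\sum_y\|\phi_y\chi_{E_y}\|^r\\
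&\le\sum_y\|\phi_y\|^{r-q}\int_{E_y}\phi_y^q\dd\mu\le[\Phi]^r.
\end{align*}
Conversely, put $\Sigma=\sum_{y\in F_0}\|\phi_y\|^r$. Lemma~\ref{L:select} gives
\[
[\Phi]^r=\int\max_x\|\phi_x\|^rP_x\dd\mu\le24D^q\,\Sigma.
\]
Take $c_y=(\|\phi_y\|^r/\Sigma)^{1/p}$ for $y\in F_0$, and $c_y=0$ otherwise. Since the $J_y$ are disjoint,
\[
\rho^*(\Phi)^q\ge\tfrac13\sum_{y\in F_0}c_y^q\|\phi_y\|^q=\tfrac13\Sigma^{q/r}.\qedhere
\]
\end{proof}

\begin{lemma}[discretization]\label{L:disc}
Let $q<\infty$ and $g\in\MM$. There are countably many intervals $\Delta_\nu$ and points $z_\nu$ such that $\sum_\nu\chi_{\Delta_\nu}\lesssim1$ and
\[
Tg(t)\lesssim\sup_\nu B(g\chi_{\Delta_\nu})(z_\nu)\,k(t,z_\nu)\qquad\text{whenever }Tg(t)<\infty.
\]
\end{lemma}

\begin{proof}
Let $S=\{0<Tg<\infty\}$. The densities $P_x=(k(x,\cdot)g/Tg(x))^q$, $x\in S$, form a family of class $\TP(D^q)$. Apply Lemma~\ref{L:quant}, and use Zorn's lemma to choose a maximal set $S_0\subset S$ with pairwise disjoint $J_x$. Let $(\Delta_\nu,z_\nu)$ run through the pairs $(I_x,a_x)$ and $(I_x,b_x)$ with $x\in S_0$. By Lemma~\ref{L:quant}(iii), there are countably many and their overlap is bounded. By Lemma~\ref{L:quant}(i), for $x\in S_0$ and $z\in\{a_x,b_x\}$ we have $k(x,z)>0$ and
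\begin{equation}\label{E:loc}
\frac{Tg(x)}{k(x,z)}\le8^{1/q}B(g\chi_{I_x})(z).
\end{equation}

Let $t\in S$. By maximality, $J_t$ meets $J_x$ for some $x\in S_0$. Suppose that $t\ge x$, and put $z=b_x$. Then $z\ge a_t$, so $Tg(t)\le4^{1/q}\|k(t,\cdot)g\chi_{(-\infty,z]}\|$. For $s\le z$ we have $k(x,z)k(t,s)\le Dk(x,s)k(t,z)$. Therefore
\[
Tg(t)\le4^{1/q}D\,\frac{Tg(x)}{k(x,z)}\,k(t,z).
\]
If $t\le x$, the same estimate follows with $z=a_x\le b_t$ and the half-line $[z,\infty)$. It remains to use \eqref{E:loc}.
\end{proof}

\begin{lemma}[truncation]\label{L:trunc}
Let $q<\infty$ and $h\in\MM$. There is an increasing sequence $h_l\le h$ in $\MM$ such that every $Th_l$ is finite everywhere and $Th_l\uparrow Th$.
\end{lemma}

\begin{proof}
Let $\mathcal G$ be the class of Borel sets $E$ for which $T\chi_E$ is finite everywhere. It is closed under finite unions. Take a finite measure $\mu_0$ with the same null sets as $\mu$, and an increasing sequence $G_l\in\mathcal G$ with $\mu_0(G_l)\to\sup_{\mathcal G}\mu_0$. Put $G=\bigcup_lG_l$. Every member of $\mathcal G$ disjoint from $G$ is then a null set.

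We claim that, for every $x$, $k(x,\cdot)=0$ a.e.\ outside $G$. Otherwise, by inner regularity, there is a compact set $E$ disjoint from $G$, with $0<\mu(E)<\infty$, on which $k(x,\cdot)$ is positive and bounded. Given $t$, put $e=\max E$ if $t\ge x$, and $e=\min E$ otherwise. Then $k(t,s)\le Dk(x,s)k(t,e)/k(x,e)$ for $s\in E$. Thus every $k(t,\cdot)$ is bounded on $E$, so $E\in\mathcal G$, a contradiction. The functions $h_l=\min\{h,l\}\chi_{G_l}$ therefore have the required properties.
\end{proof}

We now pass to compositions, and assume that all $k_j$ are of class $\TP(D)$. Let $B_j$ be the functional $B$ associated with $k_j,q_j,\mu_j$. Put $Q_0h=h$, $Q_j=T_j\cdots T_1$, and
\[
m_i(z)=\sup_{h\in\U}B_i(Q_{i-1}h)(z),\qquad
\Phi_{i,j}=\{m_i(y)K_{i,j}(\cdot,y)\}_{y\in\R}\quad(i\in\J,\ i\le j).
\]
By Lemma~\ref{L:basic}(i), all families $\Phi_{i,j}$ are of class $\TP(D')$, where $D'$ depends only on $D$, $n$ and the exponents. No measurability of $m_i$ is needed.

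Three elementary facts will be used. First, if $\rho$ is a gauge, then so is $\rho\circ T_j$, with a constant depending only on $\kappa$ and $q_j$. Second,
\begin{equation}\label{E:hull}
\max_yc_yh_y\in\U\qquad\text{if }h_y\in\U\text{ and }\sum_yc_y^p\le1.
\end{equation}
Third, by the Fatou property, any countably many members $\psi_\nu$ of a family $\Phi$, repetitions allowed, satisfy
\begin{equation}\label{E:count}
\rho\big(\sup_\nu d_\nu\psi_\nu\big)\lesssim\rho^*(\Phi)\qquad\text{if }\sum_\nu d_\nu^p\lesssim1.
\end{equation}

\begin{proposition}\label{P:main}
For $1\le j\le n$ and every gauge $\rho$,
\[
\sup_{h\in\U}\rho(Q_jh)\approx\sum_{i\in\J,\ i\le j}\rho^*(\Phi_{i,j}).
\]
\end{proposition}

\begin{proof}
\emph{Step 1: the lower bound.} Let $i\in\J$, $i\le j$, and let
\[
g=\max_{y\in F}c_ym_i(y)K_{i,j}(\cdot,y),\qquad F\text{ finite},\quad\sum_{y\in F}c_y^p\le1.
\]
We may assume that $m_i>0$ on $F$. Choose $0<\lambda_y<m_i(y)$ and $h_y\in\U$ with $B_i(Q_{i-1}h_y)(y)\ge\lambda_y$. By \eqref{E:hull}, $h=\max_yc_yh_y$ lies in $\U$. Lemma~\ref{L:basic}(ii) gives $c_y\lambda_yk_i(\cdot,y)\le DQ_ih$. Applying $T_{i+1},\dots,T_j$, we obtain
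\[
\max_{y\in F}c_y\lambda_yK_{i,j}(\cdot,y)\le DQ_jh.
\]
Now let $\lambda_y\uparrow m_i(y)$. The Fatou property of $\rho$ yields $\rho(g)\le D\sup_{\U}\rho(Q_jh)$, which is the lower bound. If $j+1\in\J$, the same argument with $B_{j+1}(\cdot)(z)$ in place of $\rho$ yields
\begin{equation}\label{E:Bg}
B_{j+1}g(z)\le D\,m_{j+1}(z)\qquad\text{for all }z.
\end{equation}

\emph{Step 2: the upper bound for $j=1$.} Let $h\in\U$. By Lemma~\ref{L:trunc} and the Fatou property, we may assume that $T_1h$ is finite everywhere. Apply Lemma~\ref{L:disc} to $h$, with indices $\nu$ in $\mathbb N$, and put
\[
d_\nu^p=2^{-\nu}+\int_{\Delta_\nu}h^pv\dd\mu_1.
\]
Then $\sum d_\nu^p\lesssim1$ and $h\chi_{\Delta_\nu}/d_\nu\in\U$. Hence $T_1h\lesssim\sup_\nu d_\nu m_1(z_\nu)k_1(\cdot,z_\nu)$, and \eqref{E:count} gives $\rho(T_1h)\lesssim\rho^*(\Phi_{1,1})$.

\emph{Step 3: the upper bound for $j\ge2$.} We argue by induction. Applying the assertion for $j-1$ to the gauge $\rho\circ T_j$, we see that it suffices to bound $\rho(T_jg)$, where
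\[
g=\max_{y\in F}c_y\phi_y,\qquad F\text{ finite},\quad c_y>0,\quad\sum_{y\in F}c_y^p\le1,
\]
and $\{\phi_y\}=\Phi_{i,j-1}$ for some $i\in\J$ with $i<j$. Note that $\{T_j\phi_y\}=\Phi_{i,j}$. So the function $\gamma=\max_{y\in F}c_yT_j\phi_y$ satisfies $\rho(\gamma)\le\rho^*(\Phi_{i,j})$. If $q_j=\infty$, then $T_jg=\gamma$ and we are done.

Let $q_j<\infty$, and put $g_0=g\chi_{\{g<\infty\}}$. If $\gamma(t)<\infty$, then $T_jg(t)<\infty$, so $k_j(t,\cdot)=0$ a.e.\ on $\{g=\infty\}$. Thus
\begin{equation}\label{E:finite}
T_jg(t)=T_jg_0(t)<\infty\qquad\text{whenever }\gamma(t)<\infty.
\end{equation}

We claim that $\R$ splits into disjoint, possibly empty, intervals $E_y$, $y\in F$, such that
\begin{equation}\label{E:Ey}
g_0\le D'c_y\phi_y\quad\text{on }E_y.
\end{equation}
For $s\in\Omega=\{0<g<\infty\}$, let $\eta(s)$ be the greatest $y\in F$ with $g(s)=c_y\phi_y(s)$. For $s\in\R$, put $Y(s)=\max\{\eta(s'):s'\in\Omega,\ s'\le s\}$, with $Y(s)=\min F$ if this set is empty. The function $Y$ is nondecreasing, so the sets $E_y=\{Y=y\}$ are intervals. Let $s\in E_y\cap\Omega$ and $x=\eta(s)$. Then $x\le y$, and $y=\eta(s')$ for some $s'\in\Omega$ with $s'\le s$. By \eqref{E:TP},
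\[
g(s')g(s)=c_y\phi_y(s')\,c_x\phi_x(s)\le D'c_x\phi_x(s')\,c_y\phi_y(s)\le D'g(s')\,c_y\phi_y(s).
\]
Cancelling $g(s')$ proves \eqref{E:Ey}, since $g_0=0$ outside $\Omega$.

Apply Lemma~\ref{L:disc} to $T_j$ and $g_0$, and write
\[
\psi_\nu=B_j(g_0\chi_{\Delta_\nu})(z_\nu)\,k_j(\cdot,z_\nu).
\]
If $\Delta_\nu\subset E_y$ for some $y$, then \eqref{E:Ey} and Lemma~\ref{L:basic}(ii) give $\psi_\nu\lesssim c_yT_j\phi_y\le\gamma$. Let $\mathcal N$ be the set of the remaining indices. In view of \eqref{E:finite},
\begin{equation}\label{E:dom}
T_jg\lesssim\gamma+\sup_{\nu\in\mathcal N}\psi_\nu\qquad\text{everywhere}.
\end{equation}

For $\nu\in\mathcal N$ put
\[
F_\nu=\{y\in F:E_y\cap\Delta_\nu\ne\varnothing\},\qquad d_\nu^p=\sum_{y\in F_\nu}c_y^p,\qquad g_\nu=\max_{y\in F_\nu}c_y\phi_y.
\]
By \eqref{E:Ey}, $g_0\chi_{\Delta_\nu}\le D'g_\nu$. If $y\in F_\nu$, the interval $\Delta_\nu$ meets both $E_y$ and its complement, so it contains an endpoint of $E_y$. As the $\Delta_\nu$ have bounded overlap, each $y$ belongs to boundedly many $F_\nu$. Hence
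\[
\sum_{\nu\in\mathcal N}d_\nu^p\lesssim1.
\]

Suppose that $q_j<p$, so that $j\in\J$. By \eqref{E:Bg}, applied to $g_\nu/d_\nu$ with $j-1$ in place of $j$, we have $\psi_\nu\lesssim d_\nu m_j(z_\nu)k_j(\cdot,z_\nu)$. Now \eqref{E:dom} and \eqref{E:count} give
\[
\rho(T_jg)\lesssim\rho^*(\Phi_{i,j})+\rho^*(\Phi_{j,j}).
\]

Suppose that $q_j\ge p$. Then $\|\xi g_\nu\|_j\le d_\nu\max_{y\in F_\nu}\|\xi\phi_y\|_j$ for every $\xi\in\MM$. Using this for each of the two norms in the definition of $B_j$, we get
\[
B_jg_\nu(z_\nu)\le d_\nu\max_{y,y'\in F_\nu}B_j(\phi_y+\phi_{y'})(z_\nu).
\]
Let $(y_\nu,y_\nu')$ be a maximizing pair. By Lemma~\ref{L:basic}(ii), $\psi_\nu\lesssim d_\nu(T_j\phi_{y_\nu}+T_j\phi_{y_\nu'})$. Now \eqref{E:dom} and \eqref{E:count} give $\rho(T_jg)\lesssim\rho^*(\Phi_{i,j})$. This completes the induction.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{T:HC} and~\ref{T:TP}]
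Choose signs $\varepsilon_1=1,\varepsilon_2,\dots,\varepsilon_{n+1}$ successively so that every $k_j(\varepsilon_{j+1}t,\varepsilon_jy)$ is of class $\TP(D)$, taking $\varepsilon_{j+1}=\varepsilon_j$ whenever $k_j$ is already of this class. Reflecting the variables, measures and weights accordingly changes neither $C$ nor $A_{n+1}(\omega)$. So we may assume that all $k_j$ are of class $\TP(D)$.

Put $C_j(\omega)=\sup_{h\in\U}\|\omega Q_{j-1}h\|_j$, so that $C=C_{n+1}(\omega)$. We prove by induction that $C_j(\omega)\approx A_j(\omega)$ for all $\omega\in\MM$. For $j=1$ we have equality, by H\"older's inequality and its converse.

Assume the claim for all indices up to $j\le n$, and let $i\in\J$, $i\le j$. For any $\omega^-,\omega^+\in\MM$,
\[
\sup_{h\in\U}\min_\pm\|\omega^\pm Q_{i-1}h\|_i\approx\min_\pm C_i(\omega^\pm).
\]
Here the upper estimate is trivial. The lower one follows by testing with $2^{-1/p}\max\{h^-,h^+\}$, where $h^\pm\in\U$ are chosen separately for $\omega^\pm$. Take $\omega^-=k_i(x,\cdot)\chi_{(-\infty,y]}$ and $\omega^+=k_i(x,\cdot)\chi_{[y,\infty)}$, divide by $k_i(x,y)$, and take the supremum over $x$. Since $C_i\approx A_i$, we conclude that
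\begin{equation}\label{E:mM}
m_i(y)\approx M_i(y)\qquad\text{for all }y.
\end{equation}
Apply Proposition~\ref{P:main} with $\rho(f)=\|\omega f\|_{j+1}$, and then Lemma~\ref{L:anti} to the families $\omega\Phi_{i,j}$, which are of class $\TP(D')$. This gives
\[
C_{j+1}(\omega)\approx\sum_{i\in\J,\ i\le j}[\omega\Phi_{i,j}]_{j+1}\approx A_{j+1}(\omega).
\]
The last step uses \eqref{E:mM} and the fact that \eqref{E:bracket} is monotone and homogeneous. Thus $C\approx A_{n+1}(\omega)$ when the $M_j$ are given by \eqref{E:MTP}.

It remains to justify \eqref{E:MHC}. Let $j\in\J$ and $k_j(t,y)=\chi_{H_j(t)}(y)$, and put $\widetilde B_jf(z)=T_jf(z)$. If $z\in H_j(x)$, then $H_j(z)$ is one of the sets $H_j(x)\cap(-\infty,z]$ and $H_j(x)\cap[z,\infty)$. Consequently,
\[
B_jf\le\widetilde B_jf,\qquad \widetilde B_jf(z)\,k_j(t,z)\le T_jf(t).
\]
So Lemmas~\ref{L:basic}(ii) and~\ref{L:disc} remain true for $\widetilde B_j$. For $j\in\J$, the proof of Proposition~\ref{P:main} uses nothing else about $B_j$ except monotonicity, homogeneity and the Fatou property, all of which $\widetilde B_j$ has. We may therefore replace $B_j$ by $\widetilde B_j$. Then $m_j(y)=C_j(\chi_{H_j(y)})$, and \eqref{E:mM} holds with $M_j$ given by \eqref{E:MHC}. This completes the proof of Theorem~\ref{T:TP}, of which Theorem~\ref{T:HC} is a special case.
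\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:cone}]
As before, we may assume that all kernels are of class $\TP(D)$. Redefine
\[
\U=\{f\in\mathcal K:\|f\|_{L^p(\sigma)}\le1\},\qquad Q_1f=f,\qquad Q_j=T_j\cdots T_2,\qquad m_1=M_1.
\]
Property \eqref{E:hull} still holds. Step~1 of Proposition~\ref{P:main} works for $i=1$ with $h_y=\lambda_yk_1(\cdot,y)\in\U$, and it is unchanged for $i\ge2$. Only Step~2 needs a new argument.

Let $f\in\U$. By the Fatou property, we may assume that $f=\max_{y\in F}\phi_y$, where $F$ is finite, $\phi_y=\lambda_yk_1(\cdot,y)$ and $\lambda_y>0$. Write $\|\cdot\|=\|\cdot\|_{L^p(\sigma)}$. If $\|\phi_y\|=0$, then $m_1(y)=\infty$, and so $\phi_y\le c\,m_1(y)k_1(\cdot,y)$ for every $c>0$. The maximum of such $\phi_y$ therefore has gauge at most $\rho^*(\Phi_{1,1})$.

For all other $y$ we have $\phi_y/\|\phi_y\|=m_1(y)k_1(\cdot,y)$. By Lemma~\ref{L:select} with $q=p$ and $\mu=\sigma$, the maximum of these $\phi_y$ is bounded by a constant multiple of
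\[
\max_{y\in F_0}\ \max_{z\in\{y^-,y,y^+\}}\|\phi_y\|\,m_1(z)k_1(\cdot,z).
\]
Moreover, $\sum_{y\in F_0}\|\phi_y\|^p\le3\sum_{y\in F_0}\|f\chi_{J_y}\|^p\le3$. Hence $\rho(f)\lesssim\rho^*(\Phi_{1,1})$ by \eqref{E:count}. Step~3 and the preceding proof now apply as they stand, the induction starting from $m_1=M_1$.
\end{proof}

Corollary~\ref{C:Lap} is Theorem~\ref{T:TP} with $n=1$, $q_1=1$, $q_2=q$, $k_1(t,y)=e^{-ty}$, $\omega=w^{1/q}$ and Lebesgue measure on $(0,\infty)$. Corollary~\ref{C:disc} follows, after the same reflections, from Proposition~\ref{P:main} and \eqref{E:mM}.

\begin{thebibliography}{99}

\bibitem{Bl} S. Bloom, \textit{Hardy integral estimates for the Laplace transform}, Proc. Amer. Math. Soc. 116 (1992), 417--426.

\bibitem{BK} S. Bloom and R. Kerman, \textit{Weighted norm inequalities for operators of Hardy type}, Proc. Amer. Math. Soc. 113 (1991), 135--141.

\bibitem{CPS} A. Cianchi, L. Pick and L. Slav\'\i kov\'a, \textit{Higher-order Sobolev embeddings and isoperimetric inequalities}, Adv. Math. 273 (2015), 568--650.

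\bibitem{GMPTU} A. Gogatishvili, Z. Mihula, L. Pick, H. Tur\v cinov\'a and T. \"Unver, \textit{Weighted inequalities for a superposition of the Copson operator and the Hardy operator}, J. Fourier Anal. Appl. 28 (2022); arXiv:2109.03095.

\bibitem{GM} A. Gogatishvili and R. Mustafayev, \textit{Weighted iterated Hardy-type inequalities}, Math. Inequal. Appl. 20 (2017); arXiv:1503.04079.

\bibitem{GP} A. Gogatishvili and L. Pick, \textit{Discretization and anti-discretization of rearrangement-invariant norms}, Publ. Mat. 47 (2003), 311--358.

\bibitem{GU1} A. Gogatishvili and T. \"Unver, \textit{New characterization of weighted inequalities involving superposition of Hardy integral operators}, Math. Nachr. 297 (2024); arXiv:2406.11298. See also arXiv:2201.11437.

\bibitem{GU2} A. Gogatishvili and T. \"Unver, \textit{Weighted inequalities involving two Hardy operators}, Anal. Math. Phys. 15 (2025), Article 99.

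\bibitem{HS} H. P. Heinig and G. Sinnamon, \textit{Mapping properties of integral averaging operators}, Studia Math. 129 (1998), 157--177.

\bibitem{Ka} S. Karlin, \textit{Total Positivity}, Vol. I, Stanford University Press, 1968.

\bibitem{Kr} M. K\v repela, \textit{Boundedness of Hardy-type operators with a kernel: integral weighted conditions for the case $0<q<1\le p<\infty$}, Rev. Mat. Complut. 30 (2017); arXiv:1602.00820.

\bibitem{KP} M. K\v repela and L. Pick, \textit{Weighted inequalities for iterated Copson integral operators}, Studia Math. 253 (2020); arXiv:1806.04909.

\bibitem{Oi} R. Oinarov, \textit{Two-sided norm estimates for certain classes of integral operators}, Proc. Steklov Inst. Math. 204 (1994), 205--214.

\bibitem{PS} D. V. Prokhorov and V. D. Stepanov, \textit{Weighted inequalities for quasilinear integral operators on the semi-axis and applications to Lorentz spaces}, Sb. Math. 207 (2016), 1159--1186.

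\bibitem{Ra} Y. Rakotondratsimba, \textit{Weighted inequalities for the Laplace transform}, SUT J. Math. 34 (1998), 37--48.

\bibitem{SS} V. D. Stepanov and G. E. Shambilova, \textit{On the boundedness of quasilinear integral operators of iterated type with Oinarov's kernels on the cone of monotone functions}, Eurasian Math. J. 8 (2017), no. 2, 47--73.

\bibitem{SU} V. D. Stepanov and E. P. Ushakova, \textit{On integral operators with variable limits of integration}, Proc. Steklov Inst. Math. 232 (2001), 290--309.

\end{thebibliography}

\end{document}
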